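\documentclass[12pt]{amsart}
\usepackage[top=100pt,bottom=60pt,left=96pt,right=92pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{{\vec{\epsilon}}}
\newcommand{\one}{\mathbf{1}}

\title[The affine invariant via reduced areas]{The affine invariant of simple hypersemitoric systems via reduced areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

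\begin{abstract}
Efstathiou, Hohloch and Santos extended the polytope invariant of semitoric systems to simple hypersemitoric systems by treating flaps, pleats and lines of hyperbolic singularities one after another. We give a short proof of their theorem that does not distinguish between these configurations. The second component of the straightening map is obtained as the area between two curves in a reduced surface, and its affine properties follow from one application of Stokes' theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integrable system on a symplectic $4$-manifold is a pair $F=(J,H)$ of Poisson commuting functions that are independent almost everywhere. Its regular compact fibers are unions of tori, and near each torus there are action coordinates. Several global invariants of such systems arise by fitting these local coordinates together.

For toric systems the actions exist globally, and Delzant \cite{De} proved that their image determines the system. If only $J$ generates an $S^1$-action, then $(M,\omega,J)$ falls under the classification of Karshon \cite{Ka}, but the second action may have monodromy. For semitoric systems, \vungoc\ \cite{VN07} overcame this by cutting $F(M)$ vertically at the focus-focus values. The resulting polygon is one of the classifying invariants of Pelayo \& \vungoc\ \cite{PV}.

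Hohloch \& Palmer \cite{HP} introduced hypersemitoric systems, which may also have hyperbolic and parabolic singularities, and hence disconnected fibers. Efstathiou \& Hohloch \& Santos \cite{EHS} generalized the polygon to the simple ones. Their proof treats flaps and pleats separately, combines the two, iterates over nested layers, and finally cuts along lines of singular values that cross $F(M)$. It builds on the semitoric theorem, on a monodromy formula for $S^1$-actions and on Karshon's formula for the Duistermaat-Heckman function.

\subsection{Our results}
We give a new proof of \cite[Theorem 1.1]{EHS}. The leaves into which $F(M)$ is decomposed will be the connected components of the space of regular tori, which we call \emph{sheets}.

\begin{theorem}\label{t.main}
Let $(M,\omega,F=(J,H))$ be a simple hypersemitoric system on a compact connected $4$-manifold. Each sheet carries canonical pairs of vertical cuts, indexed by certain singular points of rank $0$. For every choice of one cut from each pair, the action variables define a continuous $J$-preserving map from the sheet to $\R^2$ that is affine away from the cuts. The collection of the images of these maps is a symplectic invariant of the system.
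\end{theorem}

The precise statement, with the jump across the cuts and uniqueness, consists of Theorem \ref{t.map} and Proposition \ref{p.invariance}. In Section \ref{s.layers} we recover the maps of \cite[Theorem 8.4]{EHS} on the individual layers. The proof has three steps:
\begin{itemize}
\item Two tori in the same sheet and the same level of $J$ bound a canonical signed region in the reduced surface. The fixed points lying in such regions determine the cuts.
\item The area of this region is the difference of the actions of the two tori, up to a piecewise affine function of $J$ with explicit corners.
\item The area therefore extends a local action to a whole vertical strip of the sheet. The strips can be glued because they are arranged along an interval.
\end{itemize}
We use no description of the bifurcation diagram and none of the three results mentioned above.

Several ideas come from earlier work. The cuts and the form of the jump are due to \vungoc\ \cite{VN07}, who also identified the height of the polygon with the reduced volume. That volume is used in \cite{EHS} to match actions across cuts. Lemma \ref{l.DH} is a version with boundary of the formula of Duistermaat \& Heckman \cite{DH} and Karshon \cite[Lemma 2.12]{Ka}, proved by the usual argument with a connection form. It is close to the computation of monodromy from isotropy weights by Martynchuk \& Efstathiou \cite{ME}. Areas between level curves as invariants of functions on surfaces appear, for instance, in Izosimov \& Khesin \& Mousavi \cite{IKM}, and Morse theory on the reduced surfaces is a main tool of Sepe \& Tolman \cite{ST}. What we add is the canonical region of the first step, and its use to define the cuts and the map on all sheets at once.

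\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{s.prelim} fixes notation and states the standard facts that we need.
\item Section \ref{s.hyper} contains a lemma on hypersemitoric systems whose reduced surfaces have positive genus.
\item Section \ref{s.area} constructs the region between two tori and computes its area.
\item Section \ref{s.invariant} proves Theorem \ref{t.main} and compares it with \cite{EHS}.
\end{itemize}

\section{Preliminaries}\label{s.prelim}

Throughout, $(M,\omega)$ is a compact connected symplectic $4$-manifold and $F=(J,H)$ is an integrable system on it. We use the convention $\omega(X_f,\cdot)=-df$ and assume that $X_J$ generates an effective action of $S^1=\R/2\pi\Z$. We write $t_+:=\max(t,0)$.

\subsection{The \texorpdfstring{$S^1$}{S1}-action and its reduced spaces}\label{s.circle}
Set
\[
\cJ:=\ ]\min J,\max J[\,,\qquad N:=J^{-1}(\cJ)/S^1,\qquad M_x:=J^{-1}(x)/S^1 .
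\]
There are finitely many fixed points in $J^{-1}(\cJ)$. Near such a point $p$ there are complex Darboux coordinates with
\[
J=J(p)+\tfrac{m_p}{2}|z_1|^2+\tfrac{n_p}{2}|z_2|^2 ,
\]
where the \textbf{isotropy weights} $m_p,n_p\in\Z$ satisfy $m_pn_p<0$; see \cite[Section 2]{Ka}.

Near a nonfixed orbit with stabilizer $\Gamma$, the space $N$ is the product of an interval and $\mathbb{D}/\Gamma$, where $\Gamma$ acts faithfully on the disc $\mathbb{D}$ by rotations. The function $H$ becomes a smooth family $H_x$ of $\Gamma$-invariant functions on $\mathbb{D}$, whose critical points are the singular orbits of $F$. If $\Gamma$ is nontrivial, the center of $\mathbb{D}$ is critical. Hence $S^1$ acts freely on the regular points of $F$.

\begin{theorem}[Karshon \& Tolman {\cite[Proposition 2.2]{KT}}]\label{t.KT}
There are a closed connected oriented surface $\Sigma$ and a homeomorphism $N\cong\cJ\times\Sigma$ that takes each $M_x$, with its symplectic orientation, to $\{x\}\times\Sigma$.
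\end{theorem}

We use this to identify every $M_x$, $x\in\cJ$, with $\Sigma$.

\subsection{Sheets and action coordinates}
The \textbf{unfolded momentum domain} $A$ is the space of connected components of the fibers of $F$. Let $A_r\subset A$ consist of the components without singular points. By the Liouville-Arnold-Mineur theorem \cite{Ar}, each $b\in A_r$ is a torus with action-angle coordinates on a neighborhood. Thus $A_r$ is a surface with local coordinates $(J,H)$.

\begin{definition}
A \textbf{sheet} is a connected component $S$ of $A_r$. We write $S_x:=\{b\in S\mid J(b)=x\}$.
\end{definition}

Since $S^1$ acts freely on $b$, we may take $J$ as the first action:
\[
\omega=dJ\wedge d\varphi+dI\wedge d\psi,\qquad \varphi,\psi\in\R/2\pi\Z,\qquad \partial I/\partial H>0 .
\]
We call $I$ a \textbf{second action} and $(J,I)$ an \textbf{action chart}. Action charts at $b$ are unique up to the group $\cT$ of maps $(x,y)\mapsto(x,y+nx+c)$ with $n\in\Z$ and $c\in\R$.

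The quotient $\gamma_b:=b/S^1$ is a Jordan curve in $M_{J(b)}\cong\Sigma$, which we orient by $\psi$. It varies continuously with $b$, so its class in $H_1(\Sigma)$ is constant on each sheet. This class vanishes exactly when $\gamma_b$ separates $\Sigma$.

\section{Hypersemitoric systems}\label{s.hyper}

\subsection{Singularities}
\begin{definition}[\cite{HP,EHS}]
The system is \textbf{hypersemitoric} if all its singular points are nondegenerate or parabolic. It is \textbf{simple} if, in addition, no connected component of a fiber contains more than one $S^1$-orbit of singular points.
\end{definition}

From now on $F$ is simple hypersemitoric. By the local normal forms \cite{El,MZ,BGK,KM}, the singular orbits in $N$ are of three kinds.
\begin{enumerate}
\item[(a)] \emph{Fixed points.} These are the points of rank $0$. Both weights are nonzero, so there is no hyperbolic block and the point is elliptic-elliptic or focus-focus. There are no hyperbolic-regular points near it.
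\item[(b)] \emph{Elliptic-regular and hyperbolic-regular orbits.} These are the nondegenerate extrema and saddles of $H_x$. The nearby singular orbits form a graph over $x$, of constant type and stabilizer. The stabilizer of a saddle has order at most $2$, since other rotations preserve no indefinite quadratic form.
\item[(c)] \emph{Parabolic orbits.} In suitable $x$-dependent coordinates on $\mathbb{D}$,
\[
\pm H_x=\xi^3+a(x)\xi+\eta^2+h(x),\qquad a(x_0)=0\neq a'(x_0).
\]
These orbits are isolated. They are free, since no nontrivial rotation preserves the germ $\xi^3+\eta^2$. The level curve through each nearby saddle has a small loop inside $\mathbb{D}$.
\end{enumerate}
We also need two facts about actions near singular fibers.
\begin{enumerate}
\item[(d)] A neighborhood in $A$ of an elliptic-regular orbit or an elliptic-elliptic point is identified with a half-disc or a quarter-disc by a toric momentum map \cite{El,MZ}.
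\item[(e)] A neighborhood in $A$ of a focus-focus fiber is a disc whose other points are regular. On this disc, slit along a vertical radius, there is a second action that has a limit at the center \cite[Remark 3.2]{VN03}.
\end{enumerate}

\subsection{A line of hyperbolic-regular orbits}
The next lemma is needed only if $\Sigma$ has positive genus. For related results on the endpoints of hyperbolic lines see \cite[Section 4]{HP}.

\begin{lemma}\label{l.saddle}
If some $\gamma_b$ is nonseparating, then there is a continuous map $\lambda:\cJ\to N$ such that each $\lambda(x)$ lies in $M_x$ and is a hyperbolic-regular orbit.
\end{lemma}

\begin{proof}
By simplicity, the component of a level curve through a free saddle is a figure eight. Let $E\subset N$ be the set of free saddles for which both loops are nonzero in $H_1(\Sigma)$.

\emph{$E$ is nonempty.} Choose $x$ near $J(b)$ such that $M_x$ contains no fixed point and no parabolic orbit. The regular level circles in $M_x$ form finitely many open annuli, and some of them have nonzero homology class. Among these take one whose upper end $K$ has the largest value of $H$. Then all circles just above $K$ are null-homologous.

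Clearly $K$ is not a point. If $K$ contained a saddle with stabilizer $\Z_2$, it would be a Jordan curve, with homologous circles below and above it. So $K$ is a figure eight. If its loops have classes $e_1,e_2$, the nearby circles have classes $e_1$ and $e_2$ on one side and $e_1+e_2$ on the other. If $e_1$ or $e_2$ were zero, the nonzero class below $K$ would also occur above $K$. Hence the saddle of $K$ lies in $E$.

\emph{$E$ covers $\cJ$.} Along a graph of free saddles as in (b), the figure eights vary by an isotopy. This follows from the Morse lemma with parameters at the vertex and the implicit function theorem along the loops, which contain no other singular orbit. So $E$ is open and closed in the set of saddles, and $J:E\to\cJ$ is a local homeomorphism. By (a) and (b), any other limit point of $E$ in $N$ would be parabolic. This is excluded by (c), because a small loop is null-homologous. Thus $E$ is closed in $N$, and $J:E\to\cJ$ is proper. It is therefore a covering of an interval, and we let $\lambda$ be a section.
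\end{proof}

\section{The area between two tori}\label{s.area}

Fix a sheet $S$.

\subsection{The region between two tori}
Let $\ell$ be a path in $S$ from $b$ to $b'$. The curves $\gamma_{\ell(s)}$ define a map $[0,1]\times S^1\to\Sigma$. Let $C_\ell(z)\in\Z$ be its degree over $z\notin\gamma_b\cup\gamma_{b'}$. This is a locally constant function of $z$. Viewed as a $2$-chain, it satisfies
\[
\partial C_\ell=\gamma_{b'}-\gamma_b .
\]
It is additive under concatenation of paths. If $b,b'\in S_x$, then $C_\ell$ is the class of the swept cylinder in $H_2(N,\gamma_b\cup\gamma_{b'})=H_2(M_x,\gamma_b\cup\gamma_{b'})$. So, as a function on $M_x$, it does not depend on the homeomorphism chosen in Theorem \ref{t.KT}.

\begin{lemma}\label{l.region}
For $b,b'\in S_x$, the function $C(b,b'):=C_\ell$ is independent of $\ell$ and takes values in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Suppose first that the curves of $S$ separate $\Sigma$. For each $b\in S$ let $D_b$ be the side of $\gamma_b$ with $\partial D_b=\gamma_b$. We claim that, for every path $\ell$ in $S$,
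\begin{equation}\label{eq.sides}
C_\ell=\one_{D_{b'}}-\one_{D_b}.
\end{equation}
By additivity we may assume that $\ell$ is so short that the cylinder misses a point of $D_b$ and a point outside $D_b$. Both sides of \eqref{eq.sides} have the same boundary, so they differ by a constant. This constant is $\geq 0$ at one of the two points and $\leq0$ at the other. This proves \eqref{eq.sides}, and the lemma follows in this case.

Otherwise take $\lambda$ from Lemma \ref{l.saddle}. After composing the identification $M_x\cong\Sigma$ with an isotopy of $\Sigma$ parametrized by $x$, we may assume that $\lambda$ is a constant point $o\in\Sigma$. No regular curve passes through $o$, so $C_\ell(o)=0$. Together with $\partial C_\ell$, this determines $C_\ell$. If $b=b'$, then $C_\ell=0$. If $b\neq b'$, the disjoint nonseparating curves $\gamma_b,\gamma_{b'}$ cut $\Sigma$ into at most two pieces. Then $C_\ell$ is $0$ on one piece and $\pm1$ on the other.
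\end{proof}

It follows that, for tori in the same $S_x$,
\begin{equation}\label{eq.cocycle}
C(b,b')+C(b',b'')=C(b,b'').
\end{equation}
By homotopy invariance of the degree, $C(b,b')(z)$ is locally constant as a function of $(b,b',z)$, also when the common level $x$ varies.

\subsection{Vertical cuts}\label{s.cuts}
Let $p$ be a fixed point and $x=J(p)\in J(S)$. It lies on no regular torus. By \eqref{eq.cocycle} there is a locally constant function $w:S_x\to\Z$ with $C(b,b')(p)=w(b')-w(b)$. By Lemma \ref{l.region}, $w$ is constant or takes exactly two consecutive values.

\begin{definition}
Let $P_S$ be the finite set of fixed points $p$ for which $w$ is not constant. For $p\in P_S$, the \textbf{upward cut} $l_p^{+1}$ and the \textbf{downward cut} $l_p^{-1}$ are the subsets of $S_{J(p)}$ on which $w$ takes its larger and its smaller value, respectively. For $\eps\in\{-1,+1\}^{P_S}$ and $b\in S$ put
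\[
l^{\eps}:=\bigcup_{p\in P_S}l_p^{\epsilon_p},\qquad
k(b):=\sum_{p\,:\,b\in l_p^{\epsilon_p}}\frac{\epsilon_p}{|m_pn_p|}.
\]
\end{definition}

The function $k$ vanishes off $l^\eps$ and is locally constant on each $S_x$. For either sign $\epsilon_p$, the function $\epsilon_p\one_{l_p^{\epsilon_p}}$ on $S_{J(p)}$ differs from $w$ by a constant. As $m_pn_p<0$, we get for $b,b'\in S_x$
\begin{equation}\label{eq.k}
k(b')-k(b)=-\sum_{p}\frac{C(b,b')(p)}{m_pn_p},
\end{equation}
where $p$ runs over all fixed points in $J^{-1}(x)$.

\subsection{A Duistermaat-Heckman formula with boundary}
Let $x$ be a regular value of $J$ and $\omega_x$ the reduced symplectic form. For $b,b'\in S_x$ define
\[
V(b,b'):=\frac1{2\pi}\int_{M_x}C(b,b')\,\omega_x .
\]
By \eqref{eq.cocycle}, $V$ is additive.

\begin{lemma}\label{l.DH}
Let $b,b'\in S_{x_0}$, where $x_0$ may be a critical value of $J$, and let $I,I'$ be second actions near $b,b'$. There is an affine function $a$ such that
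\[
V(\bar b,\bar b')=I'(\bar b')-I(\bar b)-\big(k(b')-k(b)\big)(x-x_0)_++a(x)
\]
for all $\bar b$ near $b$ and $\bar b'$ near $b'$ with $J(\bar b)=J(\bar b')=x\neq x_0$.
\end{lemma}

\begin{proof}
For two tori on one vertical segment of an action chart, $C$ is the signed annulus between them and $V$ is the difference of their second actions. This settles the case $b=b'$. For $b\neq b'$ it allows us, by additivity, to assume $I(\bar b)=I(b)$ and $I'(\bar b')=I'(b')$.

Let $U$ be a small interval around $x_0$ in which no other value is critical for $J$. As $x$ runs over $U$, the tori $\bar b$ and $\bar b'$ sweep out disjoint hypersurfaces $Y$ and $Y'$. The functions $C(\bar b,\bar b')$ combine to a locally constant function $\chi$ on $J^{-1}(U)\setminus(Y\cup Y')$. Write $V(x):=V(\bar b,\bar b')$.

Using a partition of unity, choose an invariant $1$-form $\theta$ with $\theta(X_J)=1$ on the complement of the fixed points in $J^{-1}(U)$. We require $\theta=d\varphi$ in action-angle coordinates near $Y$ and near $Y'$, and near each fixed point $p$
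\[
\theta=\frac{v}{m_p}\,d\arg z_1+\frac{1-v}{n_p}\,d\arg z_2,\qquad v:=\frac{|z_1|^2}{|z|^2}.
\]
This last form is invariant under dilations, and on the spheres $|z|=r$
\begin{equation}\label{eq.sphere}
\int\theta\wedge d\theta=\int\frac{dv\wedge d\arg z_1\wedge d\arg z_2}{m_pn_p}=\frac{4\pi^2}{m_pn_p}.
\end{equation}

For $t\in U$ put $\sigma_t:=\omega-d\big((J-t)\theta\big)$ and
\[
\Omega_t:=\theta\wedge\sigma_t=\theta\wedge\omega+(t-J)\,\theta\wedge d\theta .
\]
Contraction with $X_J$ kills both $\sigma_t$ and $d\theta$. So it kills the top-degree form $d\Omega_t=d\theta\wedge\sigma_t$, and hence $\Omega_t$ is closed. We now evaluate $\Omega_t$ on three kinds of hypersurfaces.
\begin{itemize}
\item Near $Y$ we have $\sigma_t=dI\wedge d\psi$, so $\Omega_t$ restricts to zero on $Y$. The same holds on $Y'$.
\item For $t\neq x_0$, orient $J^{-1}(t)$ as the boundary of $\{J\leq t\}$. Then
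\[
\int_{J^{-1}(t)}\chi\,\Omega_t=\int_{J^{-1}(t)}\chi\,\theta\wedge\omega=4\pi^2V(t).
\]
\item By \eqref{eq.sphere}, the integral of $\Omega_t$ over the sphere of radius $r$ around $p$ is $4\pi^2(t-x_0)/(m_pn_p)+O(r^2)$.
\end{itemize}
Fix $x_1<x_0$ in $U$ and let $t>x_1$, $t\neq x_0$. Cut $J^{-1}([x_1,t])$ along $Y\cup Y'$ and remove balls of radius $r$ around its fixed points. Apply Stokes' theorem to $\chi\,\Omega_t$ on each piece and let $r\to0$. This gives
\[
V(t)=\frac1{4\pi^2}\int_{J^{-1}(x_1)}\chi\,\Omega_t+\sum_{J(p)=x_0}\frac{\chi(p)}{m_pn_p}\,(t-x_0)_+ .
\]
The integral is an affine function of $t$, and $\chi(p)=C(b,b')(p)$. We conclude by \eqref{eq.k}.
\end{proof}

\section{The affine invariant of a simple hypersemitoric system}\label{s.invariant}

\subsection{Definition of the affine invariant}

\begin{theorem}\label{t.map}
Let $S$ be a sheet of a compact simple hypersemitoric system, let $\eps\in\{-1,+1\}^{P_S}$, and let $b_0\in S\setminus l^\eps$. There is a continuous map $f_\eps=(J,u):S\to\R^2$ such that:
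\begin{enumerate}
\item $f_\eps$ is smooth and affine on $S\setminus l^\eps$. That is, locally $u=I+sJ+c$, with a second action $I$ and constants $s,c$.
\item For every $b\in l^\eps$,
\[
\lim_{\substack{\bar b\to b\\ J(\bar b)<J(b)}}df_\eps(\bar b)=
\begin{bmatrix}1&0\\k(b)&1\end{bmatrix}
\lim_{\substack{\bar b\to b\\ J(\bar b)>J(b)}}df_\eps(\bar b).
\]
\item $f_\eps$ is an action chart near $b_0$.
\end{enumerate}
This map is unique up to left composition with an element of $\cT$. Furthermore:
\begin{enumerate}
\setcounter{enumi}{3}
\item $u(b')-u(b)=V(b,b')$ for $b,b'\in S_x$ and every regular value $x$ of $J$.
\item The slopes $s$ lie in the group generated by $1$ and the numbers $1/(m_pn_p)$, $p\in P_S$. In particular, if all these weights are $\pm1$, then $f_\eps$ is integral affine on all of $S\setminus l^\eps$.
\item $f_\eps$ extends continuously to the elliptic and focus-focus fibers in the closure of $S$ in $A$.
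\end{enumerate}
\end{theorem}

\begin{proof}
Call a function $u$ on an open subset of $S$ \emph{admissible} if, near every point $b$ of its domain,
\begin{equation}\label{eq.admissible}
u=I-k(b)\,\big(J-J(b)\big)_++(\text{an affine function of }J).
\end{equation}
This is equivalent to continuity together with (1) and (2). Two admissible functions differ locally by an affine function of $J$. On a connected domain they therefore differ by a single such function. With (3), this proves uniqueness.

\emph{Step 1: vertical strips.} Let $b_1\in S$ and $x_0=J(b_1)$. On a small action chart around $b_1$, the function $u_0:=I-k(b_1)(J-x_0)_+$ is admissible. Choose an open interval $U\ni x_0$ and a smooth section $\beta:U\to S$ of $J$ inside this chart. For regular values $x\in U$ of $J$ and \emph{all} $b\in S_x$ define
\begin{equation}\label{eq.formula}
u_U(b):=u_0(\beta(x))+V(\beta(x),b).
\end{equation}
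Let $b\in S$ be any torus with $J(b)\in U$. Add \eqref{eq.admissible} for $u_0$ at $\beta(J(b))$ to the formula of Lemma \ref{l.DH} for the pair $\beta(J(b)),b$. The terms belonging to $\beta$ cancel, so $u_U$ has the form \eqref{eq.admissible} near $b$, off the level of $b$. Thus $u_U$ extends to an admissible function on the whole strip $\{b\in S\mid J(b)\in U\}$. It satisfies (4) because $V$ is additive.

\emph{Step 2: gluing.} The intervals $U$ cover the interval $J(S)$. By (4) and continuity, $u_U-u_{U'}$ depends only on $J$. It is locally affine, hence affine on $U\cap U'$. These differences form a \v{C}ech cocycle on an interval with values in the constant group of affine functions, so they form a coboundary. After adding an affine function of $J$ to each $u_U$, we obtain an admissible function $u$ on $S$ that satisfies (4). Adding one more affine function gives (3).

\emph{Step 3: properties (5) and (6).} Modulo the group in (5), the slope $s$ is independent of $I$, locally constant, and equal on the two sides of a cut. It vanishes at $b_0$, so it vanishes on the connected surface $S$.

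In the convex neighborhoods of Section \ref{s.hyper}(d), $u$ is continuous and piecewise affine with finitely many pieces, so it extends to the boundary. In the disc of Section \ref{s.hyper}(e), $u$ differs on the left and on the right half from the action given there by an affine function of $J$. So $u$ has a limit at the center from each half. The two limits agree because $u$ is continuous on the punctured disc.
\end{proof}

\begin{definition}
The image $f_\eps(S)$ is a \textbf{representative} of the affine invariant on $S$. The \textbf{affine invariant} of the system is the family, indexed by the sheets, of the sets of all representatives.
\end{definition}

\begin{remark}
Our sign for $k$ is that of \cite[Theorem 3.8]{VN07} and \cite[Theorem 5.9]{EHS}. In \cite[Theorem 8.4]{EHS} the weights appear without the absolute value. If $k(b)\notin\Z$, then no map satisfying (2) is integral affine on both sides of the cut at $b$. So rational slopes cannot be avoided in (1).
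\end{remark}

\subsection{Group orbit and symplectic invariance}
Changing $\epsilon_p$ from $+1$ to $-1$ lowers $k$ by $1/|m_pn_p|$ on all of $S_{J(p)}$. By \eqref{eq.admissible}, the second components for two choices $\eps$ and $\vec{\delta}$ therefore satisfy
\[
u_{\vec\delta}=u_\eps+\sum_{p\in P_S}\frac{\epsilon_p-\delta_p}{2\,|m_pn_p|}\,\big(J-J(p)\big)_+
\]
up to an affine function of $J$. So, modulo vertical shears and translations, the representatives on $S$ form one orbit of $(\Z_2)^{P_S}$.

As for semitoric systems, an \textbf{isomorphism} from $(M,\omega,(J,H))$ to $(M',\omega',(J',H'))$ is a symplectomorphism $\phi$ with $(J',H')\circ\phi=(J,g(J,H))$, where $g$ is smooth and $\partial_2g>0$.

\begin{proposition}\label{p.invariance}
An isomorphism induces a bijection $\Phi$ between the regular tori of the two systems that matches sheets and cuts. The maps of Theorem \ref{t.map} can be chosen so that $f'_\eps\circ\Phi=f_\eps$. In particular, isomorphic systems have the same affine invariant.
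\end{proposition}

\begin{proof}
The map $\phi$ takes regular tori to regular tori, so it matches the sheets, and it preserves action charts. It is equivariant, so it preserves the fixed points and their weights. The induced homeomorphism $N\to N'$ preserves the orientations of the reduced spaces and of the curves $\gamma_b$. Hence it preserves $C$, and with it $P_S$, the cuts and $k$. Thus $f'_\eps\circ\Phi$ satisfies (1)--(3) exactly when $f'_\eps$ does.
\end{proof}

This completes the proof of Theorem \ref{t.main}.

\begin{remark}
One may also allow $F'\circ\phi=\rho\circ F$ for an arbitrary diffeomorphism $\rho$. If $J'\circ\phi=\pm J+\mathrm{const}$, the same argument shows that the invariants agree up to translations and reflections in the axes. Otherwise $J$ and $J'\circ\phi$ generate a torus action with finite kernel. Then $M$ has a toric momentum map $(J,I)$, and $H=h(J,I)$. Simplicity excludes $\partial_2h=0$ in the interior of the Delzant polygon. So there is one sheet and no cut, and the invariant is the interior of this polygon. The same holds for $F'$, and the two invariants agree up to $GL(2,\Z)\ltimes\R^2$.
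\end{remark}

\begin{remark}
Apart from (6), the proof of Theorem \ref{t.map} uses the hypotheses on the singularities only through Lemma \ref{l.saddle}. If $\Sigma$ is a sphere, then (1)--(5) hold for every integrable system $(J,H)$ as in Section \ref{s.prelim}.
\end{remark}

\subsection{Examples: semitoric systems, flaps and pleats}\label{s.layers}
Nothing above depends on this subsection, which identifies our maps with the known ones.

\begin{example}
A semitoric system has connected fibers \cite{VN07} and a single sheet. For $b=F^{-1}(x,y)$ we have $D_b=\{H<y\}\subset M_x$. So $P_S$ is the set of focus-focus points and the cuts are the usual half-lines. By uniqueness, $f_\eps$ is the straightening map of \cite[Theorem 3.8]{VN07}. Up to a function of $x$, its second component is the area of $\{H<y\}$ divided by $2\pi$.
\end{example}

The maps of \cite[Section 8]{EHS} are defined on \emph{layers}, which select one torus over each regular value in a region of $F(M)$. A layer is a background (with one of the two tori chosen in each pleat), a flap, or a strip between lines of singular values. Thus the regular part $L$ of a connected layer is an open subset of a sheet $S$. The restriction $f_\eps|_L$ satisfies (1) and (2), and the uniqueness argument applies on $L$. It remains to compare the cuts.

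Move upwards along a vertical line in $L$, and let $b,b'$ be tori just below and just above a given value. At a regular or focus-focus value, $\gamma_b$ and $\gamma_{b'}$ bound a thin annulus $W$. At the hyperbolic line of a flap, boundary flap or pleat, they bound a region $W$ made of a thin pair of pants and a disc. This disc is the slice of the flap, or of the other half of the pleat. In both cases $C(b,b')=\one_W$. For separating curves this follows from \eqref{eq.sides}. For nonseparating curves it holds because every figure eight in $W$ has a null-homologous loop, so that $\lambda$ avoids $W$.

Consequently $l_p^{\pm1}\cap L$ are the half-lines above and below a value $c_p$. Here $c_p=F(p)$ if $p$ is a focus-focus point of the layer. If $p$ lies in one of the attached discs, $c_p$ is the hyperbolic-regular value at which that disc is attached. These are the cuts of \cite[Theorem 8.4]{EHS}. For any other $p\in P_S$, one of the two cuts misses $L$, and we choose that one.

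There is one exception. At an elliptic edge of a pleat, a layer may switch from one of the two tori to the other. On the vertical segment between this edge and the hyperbolic line, say at level $x_0$, the jump prescribed in \cite{EHS} may differ from $k$ by a constant. This segment separates the tip of the pleat from the rest of $L$. Adding a multiple of $J-x_0$ to $u$ on the tip therefore corrects this jump and changes no other.

In this way each map of \cite[Theorem 8.4]{EHS} is obtained from the map $f_\eps$ of one sheet. Property (4) also explains the holes in the images: the height of the hole left by a flap is the area of its disc divided by $2\pi$.

\begin{thebibliography}{VN07}

\bibitem[Ar]{Ar} V.~I. Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Springer, 1989.

\bibitem[BGK]{BGK} A.~Bolsinov, L.~Guglielmi and E.~Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems}, Philos. Trans. Roy. Soc. A \textbf{376} (2018), 20170424.

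\bibitem[De]{De} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem[DH]{DH} J.~J. Duistermaat and G.~J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem[EHS]{EHS} K.~Efstathiou, S.~Hohloch and P.~Santos, \emph{On the affine invariant of simple hypersemitoric systems}, arXiv:2411.17509.

\bibitem[El]{El} L.~H. Eliasson, \emph{Hamiltonian systems with Poisson commuting integrals}, PhD thesis, University of Stockholm, 1984.

\bibitem[HP]{HP} S.~Hohloch and J.~Palmer, \emph{Extending compact Hamiltonian $\mathbb{S}^1$-spaces to integrable systems with mild degeneracies in dimension four}, arXiv:2105.00523.

\bibitem[IKM]{IKM} A.~Izosimov, B.~Khesin and M.~Mousavi, \emph{Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics}, Ann. Inst. Fourier \textbf{66} (2016), 2385--2433.

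\bibitem[Ka]{Ka} Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[KT]{KT} Y.~Karshon and S.~Tolman, \emph{Complete invariants for Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom. \textbf{2} (2003), 25--82.

\bibitem[KM]{KM} E.~Kudryavtseva and N.~Martynchuk, \emph{$C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, preprint, 2021.

\bibitem[ME]{ME} N.~Martynchuk and K.~Efstathiou, \emph{Parallel transport along Seifert manifolds and fractional monodromy}, Comm. Math. Phys. \textbf{356} (2017), 427--449.

\bibitem[MZ]{MZ} E.~Miranda and N.~T. Zung, \emph{Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 819--839.

\bibitem[PV]{PV} \'A.~Pelayo and S.~\vungoc, \emph{Semitoric integrable systems on symplectic $4$-manifolds}, Invent. Math. \textbf{177} (2009), 571--597.

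\bibitem[ST]{ST} D.~Sepe and S.~Tolman, \emph{Connectedness of fibers beyond semitoric systems I: the non-degenerate case}, arXiv:2402.05814.

\bibitem[VN03]{VN03} S.~\vungoc, \emph{On semi-global invariants for focus-focus singularities}, Topology \textbf{42} (2003), 365--380.

\bibitem[VN07]{VN07} S.~\vungoc, \emph{Moment polytopes for symplectic manifolds with monodromy}, Adv. Math. \textbf{208} (2007), 909--934.

\end{thebibliography}

\end{document}
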